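\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{Subnormal weighted shifts that are block Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\red}[1]{\langle #1\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

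\begin{document}

\maketitle

\begin{abstract}
We determine all subnormal unilateral weighted shifts that are unitarily
equivalent to a Toeplitz operator with a matrix symbol of any finite size.
In particular the Bergman shift is not, which answers the matrix form of a
question of Abrahamse. For hyponormal shifts we find the asymptotic form of
the weights and construct new examples.
\end{abstract}

\textit{Key words and phrases}: Block Toeplitz operator, weighted shift,
subnormal operator, Bergman shift.

\textit{Mathematics Subject Classification:} Primary 47B35; Secondary 47B20,
47B37.

\section{Introduction}

Weighted shifts have been the decisive test for Halmos's fifth problem
\cite{Halmos}, which asked whether a subnormal Toeplitz operator must be
normal or analytic. Abrahamse \cite{Abrahamse} proved that it must if the
symbol is of bounded type. He then asked whether the Bergman shift is
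unitarily equivalent to a Toeplitz operator. Sun \cite{Sun} showed that it is
not: a shift of norm one with strictly increasing weights $w_n$ can be
equivalent to a scalar Toeplitz operator only if
\begin{equation}
w_n^2 = 1-q^{n+1} \quad (n\ge 0), \qquad\text{for some } 0<q<1.
\label{eq:CL}
\end{equation}
Cowen and Long \cite{CowenLong} proved that these shifts are subnormal and are
indeed Toeplitz, thus solving Halmos's problem in the negative. The history is
told in~\cite{Cowen}.

What remains of the problem is to decide which Toeplitz operators are
subnormal. Curto, Hwang and Lee \cite{CHL} study this question for matrix
symbols, where many more operators occur. For instance, Yakubovich
\cite{Yakubovich} realizes as a block Toeplitz operator every pure subnormal
operator that has a self-commutator of finite rank and a normal extension
without eigenvectors. Hyponormality of block Toeplitz operators is
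characterized in \cite{GHR}, and Abrahamse's theorem is extended to matrix
symbols in \cite{CHL} under a coprimeness condition; see \cite{ACHLP} for
recent work. For weighted shifts, however, we know of no analogue of Sun's
theorem, even for the Bergman shift and $2\times2$ symbols.

In this paper we settle the case of subnormal unilateral shifts for all matrix
sizes, with no hypothesis on the bounded symbol. Such a shift, of norm one, is
equivalent to a block Toeplitz operator if and only if either \eqref{eq:CL}
holds or $w_1=w_2=\dots=1$ (Theorem~\ref{th:main}).

The main idea is to compare resolvents of $W^*W$, where $W$ is the weighted
shift, with their compressions by the shift $V$ of the Hardy space. The
differences have finite rank. After discarding the terms that have a factor in
a fixed space of countable dimension, we are left with Hermitian forms that
$W$ transports in a simple way. Their inertia is bounded from above by the
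size of the symbol and from below by the Fredholm index of~$V$. Positivity of
the forms first shows that neighbouring weights satisfy an algebraic equation.
This step is analogous to Liv\v{s}ic's theorem that commuting operators with
imaginary parts of finite rank are algebraically related \cite{LKMV}, although
we do not use that theorem. The two bounds then identify the equation.

Part of the argument does not need subnormality. If a block Toeplitz shift has
weights $w_n<1$ tending to~$1$, then $w_n^2$ is eventually a rational function
of $q^n$ on each residue class modulo some~$p$ (Theorem~\ref{th:structure}).
In particular, the weights converge exponentially fast.

Finally, we show that the residue classes are needed. For every sequence
$(q_n)$ in $(0,1)$ of period $p$, the shift with $w_n^2=1-q_0q_1\cdots q_n$
has a $p\times p$ symbol (Theorem~\ref{th:periodic}). So Sun's theorem, in its
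form for strictly increasing weights, already fails for $2\times 2$ symbols.

\section{The Toeplitz relation for a weighted shift}
\label{sec:relation}

Let $\cH$ have the orthonormal basis $e_0,e_1,\dots$. A \emph{weighted shift}
is an operator $We_n=w_ne_{n+1}$ with all $w_n>0$; we always normalize it by
$\|W\|=1$. Put $d_n:=w_n^2$ and $d_{-1}:=0$. The operators $D:=W^*W$ and
$D':=WW^*$ are diagonal, with entries $d_n$ and $d_{n-1}$. We regard vectors
as maps $\C\to\cH$, so that $\xi\eta^*$ is an operator of rank at most one.

We say that $W$ is \emph{Toeplitz of size $m$}, where $1\le m<\infty$, if it
is unitarily equivalent to a Toeplitz operator on $H^2\otimes\C^m$ with symbol
in $L^\infty\otimes M_m(\C)$. By the Brown--Halmos criterion
\cite{BrownHalmos}, applied to each matrix entry, this holds if and only if
there is an isometry $V$ of $\cH$ such that
\begin{equation}
V^*WV=W, \qquad \dim\ker V^*=m, \qquad \textstyle\bigcap_k V^k\cH=0.
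\label{eq:toeplitz}
\end{equation}
Such a $V$ has index $-m$ and has no eigenvectors. Until
Section~\ref{sec:examples}, whenever $W$ is Toeplitz we fix one.

Let $\iota\colon\C^m\to\cH$ be an isometry onto $\ker V^*$, and define
\[
\beta:=V^*W^*\iota,\qquad \gamma:=V^*W\iota,\qquad
a:=(-\iota,\ W^*\iota),\qquad b:=(-W^*\gamma,\ \beta).
\]
Here $a$ and $b$ map $\C^{2m}$ to $\cH$. From $VV^*+\iota\iota^*=1$ we get
\begin{gather}
[V^*,W]=\gamma\iota^*,\qquad [V^*,W^*]=\beta\iota^*,
\label{eq:commW}\\
[V^*,D]=ba^*,\qquad [V^*,D']=\gamma\iota^*W^*+W\beta\iota^*.
\label{eq:commD}
\end{gather}
For any bounded operator $A$ write $\partial A:=V^*AV-A=[V^*,A]V$. Then
\begin{equation}
\partial D=\beta\beta^*,\qquad \partial D'=\gamma\gamma^*.
\label{eq:dD}
\end{equation}

\begin{prop}
\label{pr:resolvent}
For real $t\notin[0,1]$ there is a Hermitian $2m\times2m$ matrix $G(t)$ with
\begin{equation}
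\partial\bigl((t-D)^{-1}\bigr)=(t-D)^{-1}\,b\,G(t)\,b^*\,(t-D)^{-1}.
\label{eq:resolvent}
\end{equation}
It is positive definite if $t>1$. It has $m$ positive and $m$ negative
eigenvalues if $t<0$.
\end{prop}

\begin{proof}
On $\cH\oplus\cH$ consider
\[
L:=\begin{pmatrix} t&W^*\\ W&1\end{pmatrix},\qquad
L^{-1}=\begin{pmatrix}(t-D)^{-1}&-(t-D)^{-1}W^*\\
-W(t-D)^{-1}&t(t-D')^{-1}\end{pmatrix}.
\]
Let $V$ and $\iota$ act on both summands, and put $G(t):=\iota^*L^{-1}\iota$.
By \eqref{eq:commW}, $[V^*,L]=\eta\iota^*$ with
$\eta:=\bigl(\begin{smallmatrix}0&\beta\\ \gamma&0\end{smallmatrix}\bigr)$.
Hence
\[
V^*L^{-1}=L^{-1}V^*-L^{-1}\eta\,\iota^*L^{-1}.
\]
Multiplying on the right by $\iota$ gives $V^*L^{-1}\iota=-L^{-1}\eta G(t)$.
Multiplying instead by $V$, and inserting the adjoint of this identity, gives
\[
V^*L^{-1}V-L^{-1}=L^{-1}\eta\, G(t)\,\eta^*L^{-1}.
\]
The first row of $L^{-1}\eta$ is $(t-D)^{-1}b$, so the upper left corner is
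\eqref{eq:resolvent}. If $t>1$, then $L$ is positive and invertible. If $t<0$,
the first diagonal block of $G(t)$ is negative definite and the second is
positive definite.
\end{proof}

\section{The algebra of the weights}
\label{sec:algebra}

In this section and the next, $W$ is Toeplitz of size $m$ and
\begin{equation}
d_n<1 \ \text{ for all } n,\qquad d_n\to1.
\label{eq:standing}
\end{equation}
Thus no weight is repeated infinitely often. A statement holds for
\emph{generic} values of a parameter if it has at most countably many
exceptions.

Call a bounded operator \emph{admissible} if its commutators with $V$ and
$V^*$ have finite rank. Admissible operators form a $*$-algebra that contains
$W$ and is closed under bounded inverses. Let $\cO$ be the unital $*$-algebra
generated by $W$, the finite matrices, and finitely many admissible diagonal
operators. The latter may be arbitrary for now; we shall choose them in
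Section~\ref{sec:asymptotics}. Let $\cN$ be the smallest $\cO$-invariant
linear subspace of $\cH$ that contains all $e_n$ and the ranges of all
$[V^*,B]$ with $B\in\cO$. It has countable dimension. The algebra $\cO$ acts
on the algebraic quotient $\hH:=\cH/\cN$, and finite matrices act as zero.

\begin{defn}
If $A$ is admissible, the finite rank operator $\partial A$ is an element of
the algebraic tensor product $\cH\otimes\overline{\cH}$. The \emph{reduced
form} $\red A$ is its image in $\hH\otimes\overline{\hH}$.
\end{defn}

The range and rank of such a tensor, and the inertia $(n_+,n_-)$ of a
Hermitian one, are recalled in Appendix~\ref{sec:forms}.

\begin{lem}
\label{lm:bimodule}
If $A$ is admissible and $B,B'\in\cO$, then $\red B=0$ and
$\red{BAB'}=B\red AB'$.
\end{lem}

\begin{proof}
A finite rank operator has zero image if its range, or that of its adjoint,
lies in $\cN$. This applies to $\partial B=[V^*,B]V$, and to both terms on the
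right of
\[
\partial(BAB')-B(\partial A)B'=[V^*,B]AB'V+BV^*A[B',V]. \qedhere
\]
\end{proof}

Let $\cS$ be the algebra of \emph{germs}, that is, complex sequences modulo
finitely supported ones. Vectors and diagonal operators both have germs. Write
$d$ for the germ of $(d_n)$ and $\sigma$ for the translation
$(\sigma f)_n=f_{n+1}$, an automorphism of $\cS$. Every nonzero polynomial in
$d$ is invertible in $\cS$, so $\cS$ is a vector space over the field $\C(d)$.

\begin{lem}
\label{lm:dimension}
Let $\cL\subset\cN$ be a finite dimensional subspace whose germs span a space
of dimension $\rho$ over $\C(d)$. For generic $t$, the image of
$(t-D)^{-1}\cL$ in $\hH$ has dimension $\rho$.
\end{lem}

\begin{proof}
Choose $\xi_1,\dots,\xi_\rho\in\cL$ whose germs are independent over $\C(d)$.
By uniqueness of partial fractions, the vectors $(t-D)^{-1}\xi_i$, for all $i$
and all $t$ outside the spectrum of $D$, are independent over $\C$. Since
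$\cN$ has countable dimension, the $\rho$ vectors belonging to a generic $t$
remain independent modulo $\cN$.

For $\xi\in\cL$ there are polynomials $g\ne0$ and $g_i$ such that
$g(D)\xi-\sum g_i(D)\xi_i$ is finitely supported. Applying $(t-D)^{-1}$ gives
$g(t)(t-D)^{-1}\xi\equiv\sum g_i(t)(t-D)^{-1}\xi_i$ modulo $\cN$. Letting
$\xi$ run over a basis of $\cL$, we see that the $\rho$ vectors span the image
for generic~$t$.
\end{proof}

Let $\cD\subset\cO$ be the algebra generated by the diagonal operators
$W^{*k}W^k$ and $W^kW^{*k}$, $k\ge0$. Let $\K\subset\cS$ be the algebra
spanned over $\C(d)$ by the germs of elements of $\cD$.

\begin{prop}
\label{pr:finite}
The algebra $\K$ is finite dimensional over $\C(d)$, and $\sigma\K=\K$. Every
bounded diagonal operator with germ in $\K$ is admissible.
\end{prop}

\begin{proof}
Let $\cB\subset\cS$ be the span over $\C(d)$ of the germs of the $2m$ columns
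of $b$. These columns lie in $\cN$, by \eqref{eq:commW}. Take a generic $t>1$.
Since $G(t)$ is positive definite, the range of $\red{(t-D)^{-1}}$ is the
whole image of $(t-D)^{-1}\ran b$ in $\hH$. For $B\in\cD$,
Lemma~\ref{lm:bimodule} gives $B\red{(t-D)^{-1}}=\red{(t-D)^{-1}}B$, so $B$
preserves this range. Applying Lemma~\ref{lm:dimension} to $\ran b$ and to
$\ran b+B\ran b$, we obtain $B\cB\subset\cB$. Thus $\K$ acts on $\cB$.

To see that the action is faithful, it suffices to show that
$Z:=\{n: b^*e_n\neq0\}$ is cofinite. If $j\ge1$ and $j-1\notin Z$, then
$\gamma^*e_j=0$ and $\beta^*e_{j-1}=0$, so row $j$ of $[V^*,D']$ vanishes by
\eqref{eq:commD}. Now
\[
\bigl[D',\partial((t-D)^{-1})\bigr]
=[D',V^*](t-D)^{-1}V+V^*(t-D)^{-1}[D',V].
\]
Taking the $(j,k)$ entry and using \eqref{eq:resolvent}, we find
\[
(d_{j-1}-d_{k-1})\,e_j^*\,b\,G(t)\,b^*e_k=0
\qquad\text{if } j-1,\ k-1\notin Z.
\]
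At most $2m$ nonzero vectors can be mutually orthogonal for $G(t)$. Hence only
finitely many $j\in Z$ have $j-1\notin Z$, and $Z$ is finite or cofinite. If
it were finite, the identity $DV-VD=ab^*$ would show that $V$ preserves all
but finitely many eigenspaces of $D$. These are finite dimensional, so $V$
would have an eigenvector. Therefore $Z$ is cofinite and $\K$ is finite
dimensional.

It follows that an element of $\K$ which is invertible in $\cS$ is invertible
in $\K$. Each $\sigma^kd$, $k\in\mathbb Z$, is a quotient of the germs of two
generators of $\cD$. So $\K$ contains all the fields $\C(\sigma^kd)$ and is
generated by them, whence $\sigma\K=\K$.

Finally, let $X$ be bounded and diagonal with germ in $\K$. Then $g(D)X$ is
admissible for some polynomial $g\neq0$. So
$g(D)[V,X]=[V,g(D)X]-[V,g(D)]X$ has finite rank. Since $\ker g(D)$ is finite
dimensional, $[V,X]$ has finite rank. The same argument applies to $V^*$.
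\end{proof}

\section{The asymptotics of the weights}
\label{sec:asymptotics}

We first read off from $\K$ that only two kinds of behaviour are possible.

\begin{prop}
\label{pr:curve}
There are an integer $p\ge1$ and rational functions $R_j$,
$j\in\mathbb Z/p$, with
\begin{equation}
d_n=R_j(x_n)\qquad\text{for all large } n\equiv j \pmod p,
\label{eq:rational}
\end{equation}
where either $x_n=q^n$ with $0<q<1$, or $x_n=1/(n+1)$. In the second case,
$\K$ contains the germs of $(x_n)$ and of the indicator functions of the
residue classes.
\end{prop}

\begin{proof}
The algebra $\K$ has no nilpotents, so it is a product of finitely many
fields, say $p$. Its minimal idempotents are the germs of a partition of the
indices into infinite sets, and $\sigma$ permutes them. For large $n$ the set
containing $n$ thus determines the set containing $n+1$. As all the sets are
infinite, the permutation is a cycle and the sets are eventually the residue
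classes modulo $p$.

The factor $\K_0$ supported on the multiples of $p$ is the function field of a
compact Riemann surface $X$. On it, $\sigma^pf=f\circ\psi$ for an automorphism
$\psi$ of $X$. Choose generators for the coordinate ring of an affine open
part of $X$. Their ideal of relations is finitely generated, so for large $k$
their $pk$-th terms are the coordinates of a point $P_k\in X$. For each
$f\in\K_0$ we then have $f(P_k)=f_{pk}$ for large $k$. Applied to the
generators and their translates, this gives $P_{k+1}=\psi(P_k)$ for large~$k$.

Since $d(P_k)<1$ and $d(P_k)\to1$, this orbit is not recurrent. But every
orbit of an isometry of a compact metric space is recurrent. Automorphisms in
positive genus are isometries for suitable metrics, and so are M\"obius maps
conjugate to rotations. Hence $X$ is the sphere, with a coordinate in which
$\psi(z)=z+1$ or $\psi(z)=\kappa z$, $0<|\kappa|<1$. On each residue class
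$n=pk+j$, the algebra $\K$ accordingly consists of the rational functions of
$k$ or of $\kappa^k$.

The first alternative gives $x_n=1/(n+1)$. In the second, since $\K$ is closed
under conjugation, $\bar\kappa^k=g(\kappa^k)$ for a rational $g$ and all large
$k$. Then $g(\kappa z)=\bar\kappa g(z)$, so $\bar\kappa$ is an integer power
of $\kappa$, and comparing moduli shows that $\kappa$ is real. Put
$q:=|\kappa|^{1/p}$, and then double $p$ if $\kappa<0$.
\end{proof}

Let $x$ be the diagonal operator with entries $x_n$, and let $E_j$ be the
projection onto the closed span of the $e_n$ with $n\equiv j$. In the next two
lemmas either form of $x_n$ is allowed. We assume that \eqref{eq:rational}
holds and that $x$ and the $E_j$ are admissible, and we include these
operators in $\cO$. The $R_j$ are real and nonconstant, with $R_j(0)=1$. We
have $x_{n+1}=\tau(x_n)$, where $\tau(\lambda)$ is $q\lambda$ or
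$\lambda/(1+\lambda)$. For $\lambda$ outside the spectrum of $x$, define
\[
F_j(\lambda):=\red{E_j(x-\lambda)^{-1}}.
\]
Then $F_j(\lambda)^*=F_j(\bar\lambda)$. By Lemma~\ref{lm:bimodule}, the range
of $F_j(\lambda)$ lies in
\[
\hH_{j,\lambda}:=\{\xi\in\hH: E_j\xi=\xi,\ x\xi=\lambda\xi\}.
\]
Clearing denominators in \eqref{eq:rational} shows that, for generic
$\lambda$, both $D$ on $\hH_{j,\lambda}$ and $D'$ on
$\hH_{j+1,\tau(\lambda)}$ act as the scalar $R_j(\lambda)$.

\begin{lem}
\label{lm:rules}
The following hold for generic $t$ and $\lambda$.
\begin{itemize}
\item[\rm(a)] $\displaystyle\sum_j\sum_{R_j(\lambda)=t}\rank F_j(\lambda)
=\rank\red{(t-D)^{-1}}\le2m$, if $t>1$.
\item[\rm(b)] If $R_j(\lambda)>1$, then $F_j(\lambda)$ is semidefinite when
$\lambda$ is real, and zero otherwise.
\item[\rm(c)] If $\lambda$ is real and $R_j(\lambda)<0$, then
$n_\pm(F_j(\lambda))\le m$.
\item[\rm(d)] If $\lambda$ is real, $F_{j+1}(\tau(\lambda))$ and
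$R_j(\lambda)F_j(\lambda)$ have the same inertia.
\end{itemize}
\end{lem}

\begin{proof}
Expand each $(t-R_j(x))^{-1}$ in partial fractions. The constant terms and the
finite matrices have zero reduced form, so
\[
\red{(t-D)^{-1}}
=-\sum_j\sum_{R_j(\lambda)=t}\frac{F_j(\lambda)}{R_j'(\lambda)}.
\]
The ranges of the summands lie in independent subspaces, and so do the ranges
of their adjoints. Hence the ranks add, and \eqref{eq:resolvent} gives (a).

Let $t=R_j(\lambda)$ be real. Choose a polynomial $g$ which is $1$ at
$\lambda$ and $0$ at the other roots of $R_j=t$, and put $B:=E_j\,g(x)$. Then
\[
B\red{(t-D)^{-1}}=-\frac{F_j(\lambda)}{R_j'(\lambda)},\qquad
B\red{(t-D)^{-1}}B^*
=-\overline{g(\bar\lambda)}\;\frac{F_j(\lambda)}{R_j'(\lambda)}.
\]
For real $\lambda$, (b) and (c) now follow from
Proposition~\ref{pr:resolvent}. For nonreal $\lambda$ the second expression
vanishes. If $t>1$, positivity of $\red{(t-D)^{-1}}$ then forces the first to
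vanish as well.

For (d), note that
$W^*E_{j+1}(x-\tau(\lambda))^{-1}W=DE_j(\tau(x)-\tau(\lambda))^{-1}$. The last
inverse differs from $\tau'(\lambda)^{-1}(x-\lambda)^{-1}$ by a scalar.
Therefore
\[
W^*F_{j+1}(\tau(\lambda))\,W=\frac{R_j(\lambda)}{\tau'(\lambda)}\,F_j(\lambda).
\]
Here $\tau'(\lambda)>0$. Moreover $W^*$ is injective on
$\hH_{j+1,\tau(\lambda)}$, where $WW^*=R_j(\lambda)\ne0$.
\end{proof}

\begin{lem}
\label{lm:indefinite}
There is no $\varepsilon>0$ such that each $F_j(\lambda)$ is semidefinite for
generic $\lambda\in(0,\varepsilon)$.
\end{lem}

\begin{proof}
Suppose there is. By Lemma~\ref{lm:stable} there is a finite dimensional $\cL$
such that the compression of each $\partial(E_j(x-\lambda)^{-1})$ to
$\cL^\perp$ is semidefinite for generic $\lambda\in(0,\varepsilon)$. Let $P$
be the projection onto $\cL^\perp$. For large $n\equiv j$, multiply by
$x_n-\lambda$ and let $\lambda\to x_n$. We find that
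\[
(PV^*e_n)(PV^*e_n)^*-(Pe_n)(Pe_n)^*
\]
is semidefinite, so $PV^*e_n$ and $Pe_n$ are linearly dependent. As
$\|Pe_n\|\to1$, we get $V^*e_n-c_ne_n\in\cL$ for large $n$, with $(c_n)$
bounded. Thus $V^*$ is a diagonal operator plus one of finite rank. Its index
is then $0$, whereas it equals $m$.
\end{proof}

\begin{thm}
\label{th:structure}
Let $W$ be Toeplitz of some size, with $w_n<1$ and $w_n\to1$. Then there are
$p\ge1$, $q\in(0,1)$ and rational functions $R_j$ such that $w_n^2=R_j(q^n)$
for all large $n\equiv j\pmod p$. In particular, $1-w_n=O(q^n)$.
\end{thm}

\begin{proof}
We must exclude $x_n=1/(n+1)$ in Proposition~\ref{pr:curve}. In that case $x$
and the $E_j$ are admissible by Proposition~\ref{pr:finite}. Write
$R_0(\lambda)=1-c\lambda^k+O(\lambda^{k+1})$ with $k\ge1$ and $c\ne0$; by
\eqref{eq:standing}, $c>0$.

If $k=1$, then $R_0(\lambda)>1$ for small $\lambda<0$. By
Lemma~\ref{lm:rules}(b), $F_0(\lambda)$ is semidefinite for generic small
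$\lambda<0$. If $k\ge2$, the equation $R_0(\lambda)=t$ has a nonreal root for
every $t>1$ close to $1$. Then $F_0(\lambda)=0$ for uncountably many
$\lambda$, hence for generic $\lambda$ by Lemma~\ref{lm:stable}. So the same
conclusion holds.

For generic real $\lambda$, the points $\tau^{-l}(\lambda)=1/(\lambda^{-1}-l)$
tend to $0$ from the left as $l\to\infty$. Take a large $l\equiv j$ and apply
Lemma~\ref{lm:rules}(d) $l$ times. It follows that each $F_j(\lambda)$ is
semidefinite for generic real $\lambda$, which contradicts
Lemma~\ref{lm:indefinite}.
\end{proof}

\begin{rem}
The weighted Bergman shifts have $w_n^2=(n+1)/(n+\alpha)$ with $\alpha>1$, the
Bergman shift being $\alpha=2$. By Theorem~\ref{th:structure}, none of them is
Toeplitz of any size.
\end{rem}

\section{The subnormal shifts}

When one rational function describes the whole tail, the inertia of the
reduced forms determines that function, and then the initial weights too.

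\begin{prop}
\label{pr:rigid}
Let $W$ be Toeplitz of size $m$, with pairwise distinct weights satisfying
\eqref{eq:standing}. Suppose that $d_n=R(q^n)$ for large $n$, with $R$
rational and $0<q<1$. Then \eqref{eq:CL} holds, with $q$ replaced by one of
its powers.
\end{prop}

\begin{proof}
Put $x_n=q^n$. The algebra $\K$ is a subfield of $\C(x)$ of finite index, say
$k$, and is invariant under $\sigma\colon x\mapsto qx$. The constant term
$c_0\neq0$ of the minimal polynomial of $x$ over $\K$ therefore satisfies
$\sigma c_0=q^kc_0$. So $c_0$ is a multiple of $x^k$, and $\K=\C(x^k)$.
Replacing $q$ by $q^k$, we may assume that $x$ is admissible. The two lemmas
of Section~\ref{sec:asymptotics} now apply with $p=1$. Write $F=F_0$, and let
$r$ and $\cL$ be given by Lemma~\ref{lm:stable} for the family
$\partial((x-\lambda)^{-1})$.

\smallskip\noindent
\emph{Step 1: $n_-(F(\lambda))\ge m$ for generic small $\lambda>0$.}
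Let $A:=(x-\lambda)^{-1}$. Its quadratic form has a finite number $N$ of
positive squares. Let $\cM$ be a fixed finite dimensional subspace. For small
$\lambda$ the form $x-\lambda$ is positive definite on $\cM$. Then $\cH$ is
the direct sum of $(x-\lambda)\cM$ and $\cM^\perp$. These summands are
orthogonal for $A$, which is positive definite on the first. So $A$ has
$N-\dim\cM$ positive squares on $\cM^\perp$.

Apply this to $\cM=\cL$, and to $\cM=V\cL\oplus\ker V^*$, whose complement is
$V(\cL^\perp)$. On $\cL^\perp$, the form $V^*AV$ thus has exactly $m$ fewer
positive squares than $A$. Hence $\partial A=V^*AV-A$ has at least $m$
negative squares there.

\smallskip\noindent
\emph{Step 2: $R$ has degree one.}
By Step 1, $r\ge m$. If $r=m$, then $F(\lambda)$ is negative semidefinite for
generic small $\lambda>0$, contrary to Lemma~\ref{lm:indefinite}. So $r>m$.
Lemma~\ref{lm:rules}(a) gives $r\deg R\le2m$, whence $\deg R=1$.

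\smallskip\noindent
\emph{Step 3: $R(\lambda)=1-c\lambda$ with $c>0$.}
By \eqref{eq:standing}, the M\"obius map $R$ has negative derivative. Suppose
it has a finite pole $\lambda_0$. Then $R>1$ on $(\lambda_0,0)$ if
$\lambda_0<0$, and on $(\lambda_0,\infty)$ if $\lambda_0>0$. Take a generic
$\lambda$ slightly less than $\lambda_0$, so that $R(\lambda)<0$. We have
$R(q\lambda)>1$ in the first case and $R(\lambda/q)>1$ in the second. By parts
(b) and (d) of Lemma~\ref{lm:rules}, $F(\lambda)$ is semidefinite. Its rank is
$r>m$, which contradicts part (c).

\smallskip\noindent
\emph{Step 4: $r=2m$.}
The compression of $\partial((x-\lambda)^{-1})$ to $\cL^\perp$ is holomorphic
at $\lambda=\infty$. Its rank is therefore $r$ for all large real $\lambda$,
and its inertia is constant there by continuity. For these $\lambda$ we have
$R(\lambda)<0$, so Lemma~\ref{lm:rules}(d) forces $n_+=n_-=r/2$. The same rule
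carries this equality to generic $\lambda>0$. Step 1 now gives $r\ge2m$, and
so $r=2m$. By Lemma~\ref{lm:rules}(a), \eqref{eq:resolvent} and
Lemma~\ref{lm:dimension}, the germs of the $2m$ columns of $b$ are independent
over $\C(d)$.

\smallskip\noindent
\emph{Step 5: the initial weights.}
By Step 3, the diagonal operator $\Delta:=(1-D)-q(1-D')$ has a finite number
$l$ of nonzero entries $\Delta_n$. Put $f_n:=V^*e_n$. Then \eqref{eq:dD} gives
\begin{equation}
\sum_n\Delta_n\,f_nf_n^*+\beta\beta^*=\Delta+q\,\gamma\gamma^*,
\label{eq:defect}
\end{equation}
while \eqref{eq:commD} gives $(d_n-D)f_n=b\,a^*e_n$.

We claim that $a^*e_n\neq0$. Otherwise $Df_n=d_nf_n$, so $f_n\in\C e_n$
because the weights are distinct. Also $\iota^*e_n=0$, so $Vf_n=e_n$. This
would make $e_n$ an eigenvector of~$V$.

The germ of $f_n$ is $(d_n-d)^{-1}b\,a^*e_n$. By Step 4 and partial fractions,
the germs of the $f_n$ and of the $m$ columns of $\beta$ are independent over
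$\C$. Pass to germs in both factors of \eqref{eq:defect}. The left side then
has rank $l+m$, and the right side has rank at most $m$. Hence $\Delta=0$,
that is, $1-d_n=q(1-d_{n-1})$ for all $n\ge0$. As $d_{-1}=0$, this is
\eqref{eq:CL}.
\end{proof}

We recall Berger's theorem \cite{Conway}: a weighted shift of norm one is
subnormal if and only if $d_0\cdots d_{n-1}=\int s^n\,d\nu(s)$ for all
$n\geq1$, for some probability measure $\nu$ on $[0,1]$.

\begin{thm}
\label{th:main}
A subnormal unilateral weighted shift of norm one, with positive weights, is
unitarily equivalent to a block Toeplitz operator of some finite size if and
only if
\begin{itemize}
\item[\rm(i)] $w_n^2=1-q^{n+1}$ for all $n\ge0$, for some $0<q<1$; or
\item[\rm(ii)] $w_n=1$ for all $n\ge1$.
\end{itemize}
\end{thm}

\begin{proof}
Sufficiency of (i) is due to Cowen and Long \cite{CowenLong}, and is also the
case $p=1$ of Theorem~\ref{th:periodic}. Sufficiency of (ii) follows from
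Proposition~\ref{pr:flat}.

Conversely, let $W$ be subnormal and Toeplitz, with measure $\nu$. If the
restriction of $\nu$ to $(0,1]$ is concentrated at one point, then (ii) holds.
Otherwise the Cauchy--Schwarz inequality between any three consecutive moments
is strict, so the weights increase strictly to $1$. By
Theorem~\ref{th:structure}, there are polynomials $g,h$ with
$d_n=g(q^n)/h(q^n)$ for all large multiples $n$ of some $p$.

Let $M(z):=\int_{(0,1]}s^z\,d\nu(s)$. The function
\[
h(q^z)\,M(z+1)-g(q^z)\,M(z)
\]
is bounded and holomorphic for $\operatorname{Re}z>0$. It vanishes at all
large multiples of $p$, which violate the Blaschke condition, so it vanishes
identically. Hence $d_n=g(q^n)/h(q^n)$ for all large $n$, and
Proposition~\ref{pr:rigid} gives (i).
\end{proof}

\section{The eventually constant and periodic examples}
\label{sec:examples}

We now construct isometries satisfying \eqref{eq:toeplitz}. The last of those
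conditions will be automatic.

\begin{lem}
\label{lm:pure}
Suppose that $\sum(1-d_n)<\infty$. If an isometry $V$ satisfies $V^*WV=W$ and
$\dim\ker V^*=m$ with $1\le m<\infty$, then $W$ is Toeplitz of size $m$.
\end{lem}

\begin{proof}
Formulas \eqref{eq:commW}--\eqref{eq:dD} remain valid. Let $\Pi$ be the
projection onto $\cH_u:=\bigcap V^k\cH$. Since $V\Pi V^*=\Pi$, we have
$\Tr(\Pi\,\partial A)=0$ for every trace class $A$. Taking $A=1-D$ and
$A=1-D'$ gives $\beta^*\Pi=\gamma^*\Pi=0$. By the adjoints of
\eqref{eq:commW}, $WV^k\xi=V^kW\xi$ and $W^*V^k\xi=V^kW^*\xi$ for
$\xi\in\cH_u$. As $V^k\cH_u=\cH_u$, the space $\cH_u$ reduces $W$. A weighted
shift is irreducible and $\cH_u\ne\cH$, so $\cH_u=0$.
\end{proof}

\begin{prop}
\label{pr:flat}
If $w_n\le1$ for all $n$ and $w_n=1$ for $n\ge k$, then $W$ is Toeplitz of
size $2k+1$.
\end{prop}

\begin{proof}
Put $\varphi_n:=\sum_{i\ge n}\arccos w_i$, which vanishes for $n\ge k$, and
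\[
Ve_n:=\cos\varphi_n\;e_{n+2k+1}+\sin\varphi_n\;e_{n+k}.
\]
This is an isometry of index $-(2k+1)$, and
$V^*WVe_n=\cos(\varphi_n-\varphi_{n+1})\,e_{n+1}=We_n$. Now apply
Lemma~\ref{lm:pure}.
\end{proof}

The shifts \eqref{eq:CL} satisfy $1-W^*W=q(1-WW^*)$, a relation defining a
quantum disc \cite{KL}. Cowen and Long exploit a linear combination of $W$ and
$W^*$. We use a periodic version of such a combination to find a compression
of $W$ that satisfies the same relation as $W$.

\begin{thm}
\label{th:periodic}
Let $(q_n)$ be a sequence in $(0,1)$ of period $p$. The shift with weights
$w_n^2=1-q_0q_1\cdots q_n$ is Toeplitz of size $p$.
\end{thm}

\begin{proof}
Let $E_j$ be the projections given by the residue classes modulo $p$, and put
$Q:=\sum q_jE_j$. Then
\begin{equation}
1-W^*W=Q(1-WW^*).
\label{eq:disc}
\end{equation}
We first find unit vectors $u^j\in E_j\cH$ and scalars $c_j$, for
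$j\in\mathbb Z/p$, such that
\begin{equation}
W^*u^{j+1}=\sqrt{q_j}\;Wu^{j-1}+c_ju^j.
\label{eq:kernel}
\end{equation}
Choose $\delta>0$ with $\theta:=e^{4\delta}\max\sqrt{q_j}<1$. Let $s=(s_n)$ be
$p$-periodic with $s_0=0$ and $|s_n|\le\delta$, and let
$e^{-\delta}\le\mu<1$. Put
$\theta_n:=\sqrt{q_n}\,\mu^{-2}e^{s_{n-1}-s_{n+1}}\le\theta$, and define
\[
z_{-1}:=0,\qquad z_0:=1,\qquad
z_{n+1}:=\theta_nd_{n-1}z_{n-1}+(1-\theta_n)z_n.
\]
Induction gives $(1-\theta)\prod_{i\ge0}d_i\le z_n\le1$, and the product is
positive. Moreover,
\[
|z_{n+1}-z_n|\le\theta\,|z_n-z_{n-1}|+(1-d_{n-1}).
\]
Hence $y_n:=z_n/(w_0\cdots w_{n-1})$ converges, uniformly in $(s,\mu)$, to a
limit $y_\infty$ that is bounded and bounded away from zero.

Let $u:=\sum\mu^ne^{s_n}y_n\,e_n$ and $u^j:=E_ju$. The recurrence says
precisely that \eqref{eq:kernel} holds, with
$c_j=(1-\theta_j)\mu e^{s_{j+1}-s_j}$. As $\mu\to1$,
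\[
(1-\mu^{2p})\,\|u^j\|^2=e^{2s_j}y_\infty^2+o(1),
\]
uniformly in $s$. So the continuous functions
$\ell_j(s):=\log(\|u^j\|/\|u^0\|)$ tend uniformly to $s_j$. For $\mu$ close to
$1$, the map $s\mapsto s-\ell(s)$ sends the cube $[-\delta,\delta]^{p-1}$ into
itself. At a fixed point, given by Brouwer's theorem, all the $u^j$ have the
same norm, and we divide by it.

Let $P:=\sum u^j(u^j)^*$ and $P':=1-P$; both commute with the $E_j$. By
\eqref{eq:kernel},
\[
P'W^*PWP'=Q\,P'WPW^*P'.
\]
Adding this to the compression of \eqref{eq:disc} shows that $W_1:=P'WP'$,
acting on $P'\cH$, also satisfies \eqref{eq:disc}. In particular
$W_1^*W_1\ge1-Q$, so $W_1$ is bounded below. Its component from
$P'E_{j-1}\cH$ to $P'E_j\cH$ has the same index as the corresponding component
of $W$, namely $-1$ for $j=0$ and $0$ otherwise. Hence $\ker W_1^*$ is spanned
by a unit vector $v_0\in E_0\cH$.

Put $v_{n+1}:=W_1v_n/w_n$. By induction, \eqref{eq:disc} gives
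$W_1^*W_1v_n=d_nv_n$ and $W_1^*v_{n+1}=w_nv_n$. So the $v_n$ are orthonormal,
and their closed span reduces $W_1$ and $Q$.

On the complement of this span in $P'\cH$, the operator $W_1$ is invertible,
so $1-W_1^*W_1$ and $1-W_1W_1^*$ have equal norms there. Since $\|Q\|<1$, both
vanish by \eqref{eq:disc}. But $\|W_1\xi\|\le\|W\xi\|<\|\xi\|$ for
$\xi\neq0$, so the complement is zero. Thus $Ve_n:=v_n$ defines an isometry
onto $P'\cH$ with $V^*WV=W$, and Lemma~\ref{lm:pure} applies with $m=p$.
\end{proof}

\begin{rem}
These shifts have strictly increasing weights, so they are hyponormal. By
Theorem~\ref{th:main} they are subnormal only if $(q_n)$ is constant. Our
classification is complete for subnormal shifts, but not for hyponormal ones.
A hyponormal shift of norm one either falls under Proposition~\ref{pr:flat} or
satisfies \eqref{eq:standing}. In the latter case Theorem~\ref{th:structure}
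gives a necessary condition, and we have not determined which families $(R_j)$
occur when $p\ge2$.
\end{rem}

\appendix
\section{Finite rank forms and their inertia}
\label{sec:forms}

Let $U$ be a complex vector space. We write elements of $U\otimes\overline U$
as $K=\sum\xi_i\eta_i^*$, with adjoint $K^*=\sum\eta_i\xi_i^*$. The
\emph{range} of $K$ is the smallest subspace $U_0$ with
$K\in U_0\otimes\overline U$, and its dimension is the \emph{rank}. If a
$*$-algebra acts on $U$, we put $BKB':=\sum(B\xi_i)(B'^*\eta_i)^*$.

A Hermitian $K$ can be written as $\sum\pm\xi_i\xi_i^*$ with independent
$\xi_i$. The numbers $n_\pm(K)$ of the two signs form its \emph{inertia}, and
$K$ is \emph{semidefinite} if one of them is zero. Applying a linear map to
both factors does not increase the rank, $n_+$ or $n_-$. It preserves them if
it is injective on the sum of the ranges of $K$ and $K^*$.

For a finite rank operator $K$ on $\cH$ and a finite dimensional subspace
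$\cL$, the image of $K$ under $\cH\to\cH/\cL$ is identified with its
compression $K_\cL$ to $\cL^\perp$. We write $\widehat K$ for its image under
$\cH\to\cH/\cN$, where $\cN$ has countable dimension.

\begin{lem}
\label{lm:stable}
Let $K(\lambda)$ be a holomorphic family of operators of uniformly bounded
rank, on a connected open subset of $\C$. There is an integer $r$ such that,
for every sufficiently large finite dimensional $\cL\subset\cN$ and generic
$\lambda$,
\[
\rank\widehat K(\lambda)=\rank K_\cL(\lambda)=r=\max_\mu\,\rank K_\cL(\mu).
\]
If $K(\lambda)$ is Hermitian at such a $\lambda$, then $\widehat K(\lambda)$
and $K_\cL(\lambda)$ have the same inertia.
\end{lem}

\begin{proof}
For each finite dimensional $\cL$, the maximal rank $r_\cL$ of
$K_\cL(\lambda)$ is attained away from the zeros of a nonzero holomorphic
minor. It does not increase as $\cL$ grows, so it equals its minimum $r$ for
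all sufficiently large $\cL\subset\cN$. Exhaust $\cN$ by an increasing
sequence of such spaces $\cL_k$. For generic $\lambda$, every
$K_{\cL_k}(\lambda)$ has rank $r$. For fixed $\lambda$ and large $k$, the
space $\cL_k$ contains $\cN\cap(\ran K(\lambda)+\ran K(\lambda)^*)$, and then
$\widehat K(\lambda)$ and $K_{\cL_k}(\lambda)$ have equal rank.

Finally, $\widehat K(\lambda)$ is the image of $K_\cL(\lambda)$ under a linear
map. Neither $n_+$ nor $n_-$ increases and their sum is unchanged, so both are
unchanged.
\end{proof}

\end{document}
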